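# The road colouring theorem for infinite graphs and almost sure synchronization of countable Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the road colouring theorem for every infinite strongly connected digraph of constant finite out-degree. In fact every finite partial colouring extends to a synchronizing one. If the random walk on the graph is positive recurrent, then almost every colouring is synchronizing. More generally, take any random dynamical system representing an irreducible, aperiodic, positive recurrent Markov chain with infinitely many states and finitely many successors per state. After a fixed random shift of the noise at each state, its random attractor is almost surely a single point. The almost sure statement fails for finite graphs, and we show that it can fail for transient ones. We also prove the conjecture of Chemnitz, Engel and Olicón-Méndez on the mean time to reach the attractor.

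## 1. Introduction

Let $G$ be a strongly connected digraph with vertex set $V$, in which every vertex has exactly $d<\infty$ outgoing edges. Loops and parallel edges are allowed. A *colouring* labels the edges leaving each vertex bijectively by $d$ letters. We write $xw$ for the endpoint of the path from $x$ labelled by the word $w$. Two vertices $x,y$ are *mergeable* if $xw=yw$ for some $w$.

If $G$ has period $p$, mergeable vertices lie in the same one of the $p$ cyclic classes. A colouring is *synchronizing* if the converse holds. For $p=1$ this says that every finite set of vertices is sent to a single vertex by some word. This is the usual notion for finite graphs. In an infinite graph with finite in-degrees, no single word can collapse all of $V$.

Reading independent uniform letters turns a colouring into a random dynamical system (RDS), that is, a sequence of i.i.d. random maps, representing the random walk on $G$. Chemnitz, Engel and Olicón-Méndez [5] proved that every RDS representing an irreducible positive recurrent chain has a unique random attractor, of constant finite size $\kappa\ge p$. The size depends on the representation. Moving all states independently gives $\kappa=p$, but uses separate randomness at each state. We ask whether synchronization can be achieved with a prescribed common noise, and whether it is typical.

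### Previous results

For finite graphs, the existence of a synchronizing colouring was conjectured by Adler, Goodwyn and Weiss [1] and proved by Trahtman [14]. See [2, 4] for the periodic case and [12] for further finite extensions. These proofs use induction on the number of vertices.

For infinite graphs, the best existence result I know is Rubshtein's [13]. It requires positive recurrence, and it colours a higher block graph of $G$ rather than $G$ itself. Criteria for a given colouring or coupling to synchronize are studied in [8, 11]. The possible values of $\kappa$ are studied in [5, 9].

Less is known about typical colourings. A random finite automaton is synchronizing with high probability [3], but there the graph is also random. For an arbitrary finite aperiodic graph, a uniform lower bound on the proportion of synchronizing colourings is a conjecture of Gusev and Szykuła [10]; see also [7].

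### New results

**Theorem A (road colouring for infinite graphs).** *Let $G$ be an infinite strongly connected digraph of constant finite out-degree. Every colouring of the edges leaving finitely many vertices extends to a synchronizing colouring of $G$.*

No recurrence is assumed, and the proof does not use the finite theorem. Mergeability of a given pair is an open condition, so the synchronizing colourings form a dense $G_\delta$ set.

The next theorem allows general noise. Let $\Gamma$ be a compact metrizable group with Haar probability measure $\mu$, let $V$ be countable, and let $f:V\times\Gamma\to V$ be measurable. With i.i.d. Haar letters $c$, the maps $f(\cdot,c)$ represent the chain
$$P(x,y)=\mu\{c:f(x,c)=y\}.$$
Every i.i.d. sequence of maps of $V$ has this form in law, with $\Gamma=\mathbb R/\mathbb Z$. For each $\sigma\in\Gamma^V$, the rule
$$x\cdot_\sigma c=f(x,\sigma_xc)$$
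represents the same chain using the same noise.

Let $\operatorname{dist}$ denote directed distance in the transition graph. A *geodesic ray* is a path $\rho_0,\rho_1,\dots$ with $\operatorname{dist}(\rho_0,\rho_t)=t$. By König's lemma, one exists in every infinite strongly connected graph with finite out-degrees.

**Theorem B (almost sure synchronization).** *Suppose that $P$ is irreducible and positive recurrent with period $p$, and that its transition graph has a geodesic ray. Then, for $\mu^V$-almost every $\sigma$, any two states in the same cyclic class coalesce almost surely under $\cdot_\sigma$. In particular, the random attractor has exactly $p$ points.*

**Corollary.** *Let $G$ be as in Theorem A, with positive recurrent random walk.*

1. *A uniformly random colouring is almost surely synchronizing. It even suffices to apply an independent uniform cyclic shift of the letters at each vertex of any given colouring.*
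2. *Every colouring can be made synchronizing by changing it at finitely many vertices, all outside any prescribed finite set.*

These statements fail for finite graphs. On the complete digraph with loops on two vertices, half of the colourings consist of permutations. Some recurrence assumption is also necessary.

**Theorem C.** *There is an infinite, strongly connected, aperiodic digraph of out-degree $2$, with transient random walk, for which almost no colouring is synchronizing.*

I do not know whether part 1 of the Corollary holds for null recurrent graphs.

Finally, let $T(x)$ be the time at which the trajectory from $x$ enters the random attractor, and let $\tau_x=\min\{n\ge1:X_n=x\}$ for the chain $(X_n)$. It is proved in [5] that $\mathbb E_x\tau_x^2<\infty$ implies $\mathbb E\,T(x)<\infty$. The converse is Conjecture 1 of [5].

**Theorem D.** *For every RDS representing an irreducible positive recurrent chain and every state $x$, we have $\mathbb E\,T(x)<\infty$ if and only if $\mathbb E_x\tau_x^2<\infty$.*

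## 2. Two elementary facts

**Lemma 1.** *Let $\sim$ be an equivalence relation on the vertices of a strongly connected graph. Suppose that whenever $x\sim x'$, including when $x=x'$, every out-neighbour of $x$ is equivalent to every out-neighbour of $x'$. Then any two vertices in the same cyclic class are equivalent.*

*Proof.* Each equivalence class has a unique successor class. By strong connectivity the classes form one finite cycle, say of length $q$. Every closed walk has length divisible by $q$, so $q$ divides the period $p$. Two vertices in the same cyclic class are joined by a path of length divisible by $p$. ∎

Next, let $\rho$ be a geodesic ray and $K$ a finite nonempty set of vertices. The integers $\operatorname{dist}(K,\rho_t)-t$ are nonincreasing in $t$ and bounded below by $-\max_{x\in K}\operatorname{dist}(\rho_0,x)$. Hence
$$\operatorname{dist}(K,\rho_t)-t\quad\text{is eventually constant.}\tag{1}$$

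## 3. Proof of Theorem A

We use the stability relation of Culik, Karhumäki and Kari [6]. For a given colouring, $x,y$ are *stable*, written $x\sim y$, if $xw,yw$ are mergeable for every word $w$. This is an equivalence relation: given $x\sim y\sim z$ and $w$, first merge $xw$ with $yw$, and then merge the result with the image of $z$. It is also a congruence, meaning that $x\sim y$ implies $xw\sim yw$.

We first produce a stable pair. We then show that a stable pair in which one vertex can outrun the other forces full synchronization. A quotient construction connects the two steps.

### 3.1. Optimal colourings

Fix a letter $a$ and a partial colouring $\chi$ on a finite set $F_0$, which we may take nonempty. The *orbit* of $x$ is $x,xa,xa^2,\dots$.

An extension $\sigma$ of $\chi$ is *tame* if the set $C(\sigma)$ of $a$-periodic vertices is finite and every orbit meets it. The *level* of $x$ is then the least $n$ with $xa^n\in C(\sigma)$. Tame extensions exist: outside $F_0$, give the letter $a$ to the first edge of a shortest path to $F_0$.

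Let $k$ be the minimum of $|C(\sigma)w|$ over all tame extensions $\sigma$ and all words $w$. Call $\sigma$ *optimal* if it attains this minimum for some $w$. Its *cliques* are the sets $C(\sigma)w$ of size $k$.

Images of cliques are cliques, so distinct vertices of a clique are not mergeable. Every finite set can be mapped into a clique $C(\sigma)w$, by $a^nw$ with $n$ large. Call two cliques *adjacent* if they have the form $K'\cup\{x\}$ and $K'\cup\{y\}$, with $|K'|=k-1$ and $x\ne y$. The next lemma is Trahtman's idea [14].

**Lemma 2.** *In an optimal colouring:*

1. *if $K'\cup\{x\}$ and $K'\cup\{y\}$ are adjacent cliques, then $x\sim y$;*
2. *if a clique $K$ has a unique vertex of maximal level $L\ge1$, then adjacent cliques exist.*

*Proof.* For part 1, suppose $xw\neq yw$. Then $(K'\cup\{x,y\})w$ has $k+1$ elements. Mapping it into a clique merges two of them, and these can only be $xw$ and $yw$.

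For part 2, choose $m\ge1$ such that $a^m$ fixes all periodic vertices. Then $Ka^{L-1}$ and $Ka^{L-1+m}$ are adjacent. ∎

Let $\sigma$ be optimal, let $C=C(\sigma)$, and let $K_i=Cw_i$ be a finite nonempty family of cliques. A *guard* for this family is a finite set $F$ with $Fa\subseteq F$ that contains $F_0$, $C$, all out-neighbours of $C$, and all vertices visited when reading any $w_i$ from $C$. Guards exist because orbits are finite.

**Lemma 3.** *If $\sigma'$ differs from $\sigma$ only at one vertex $v\notin F$, then $\sigma'$ is optimal and each $K_i$ is a clique of $\sigma'$.*

*Proof.* Orbits avoiding $v$ are unchanged. Hence $\sigma'$ is tame, and $C(\sigma')$ is either $C$ or $C\cup Z$, where $Z$ is a new $a$-cycle through $v$. In the first case the claim is immediate.

In the second case, let $v\to u$ be the edge coloured $a$ by $\sigma$, and let $b$ be its colour in $\sigma'$. The orbit of $u$ avoids $v$. Given a subset of $C\cup Z$ that meets $Z$, perform the following *release* in $\sigma'$: apply a power of $a$ so that the image contains $v$, then apply $b$, and then a large power of $a$.

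Under $b$, the points of $C$ stay in $F$, so they return to $C$. The point $v$ goes to $u$ and then to $C$. The result is a subset of $C\cup Z$ with fewer points on $Z$. Repeated releases map $C(\sigma')$ into $C$, and then $w_i$ maps it into $K_i$. By minimality of $k$, the image is all of $K_i$. ∎

### 3.2. Producing adjacent cliques

**Proposition 4.** *Some optimal extension has adjacent cliques.*

*Proof.* Take an optimal $\sigma$, a clique $K$, and a guard $F$. Call a colouring a *forest* if it agrees with $\sigma$ on $F$ and all its orbits meet $F$. Every forest is optimal, has periodic set $C=C(\sigma)$, and has $K$ as a clique.

A *route* is a path that meets $F$ exactly at its last vertex. Its *weight* is its length plus the level of that vertex. Let $\ell(x)$ be the least weight of a route from $x$. Outside $F$, give the letter $a$ to an edge on which $\ell$ decreases by one. This defines a forest with level function $\ell$, which we now take as $\sigma$.

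Put
$$B_T=\{x:\operatorname{dist}(K,x)\le T\},\qquad L_T=\max_{B_T}\ell .$$
In every forest, each vertex of $B_T$ lies in a clique contained in $B_T$, namely $Kw$ for a suitable word of length at most $T$.

**Case 1: for some $T$, a simple route starting in $B_T$ has weight greater than $L_T$.**

Give the edges of this route the letter $a$ one at a time, starting from its end. Each step changes one vertex and produces a forest. At some step, say at the vertex $v$, the maximal level on $B_T$ increases.

All vertices attaining the new maximum have changed level, so their orbits contain $v$. Having equal levels, they reach $v$ at the same time. Thus a clique in $B_T$ containing one of them contains no other, and Lemma 2(2) applies.

**Case 2: for every $T$, every simple route starting in $B_T$ has weight at most $L_T$.**

First, $\ell$ is unbounded. Suppose otherwise, and take an infinite simple path avoiding $F$. After deleting an initial segment, the minimum of $\ell$ on this path is attained infinitely often. Follow the path to a minimizing vertex and then follow its orbit to $F$. The level decreases along the orbit, so this is a simple route. These routes have a fixed starting point and unbounded weights, a contradiction.

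Choose $m\ge 1$ such that $a^m$ fixes $C$ pointwise. Let $M$ be the maximum of $\ell$ on $F$ and its out-neighbours. Choose $T$ with
$$L_{T+1}>L_T>M+m,$$
and an edge $v\to y$ with $v\in B_T$ and $\ell(y)>L_T$. Then $v\notin F$. Every route from $y$ contains $v$, since otherwise we could prefix $v\to y$ to a simple route avoiding $v$, contrary to Case 2.

Let $D$ be the set of vertices all of whose routes contain $v$. Then $v,y\in D$, and every edge from $D\setminus\{v\}$ ends in $D$.

Obtain $\sigma'$ by recolouring $v$ so that $a$ leads to $y$. This creates an $a$-cycle $Z\subseteq D$ of length $\ell(y)-\ell(v)+1$, and every orbit starting in $D$ now ends in $Z$. By Lemma 3, $\sigma'$ is optimal.

In a release, the points of $Z$ other than $v$ stay in $D$. So a release removes exactly one point of a clique from $Z$. Starting from a clique containing $v$, and using powers of $a$ and releases, we therefore reach a clique
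$$\{v\}\cup K',\qquad K'\subseteq C.$$

If $|Z|>m$, its image under $a^m$ is adjacent to it. If $|Z|\le m$, take $u$ and $b$ as in Lemma 3. The level of $u$ is $\ell(v)-1=\ell(y)-|Z|>M$, whereas $K'b\subseteq F$. So Lemma 2(2) applies to $\{u\}\cup K'b$. ∎

### 3.3. One escaping pair suffices

A *height* is a function $\beta:V\to\mathbb Z$ such that $\beta(y)\ge\beta(x)-1$ for every edge $x\to y$, with equality for at least one edge from each $x$. By (1), a geodesic ray defines the Busemann function
$$\beta(x)=\lim_{t\to\infty}\big(\operatorname{dist}(x,\rho_t)-t\big).$$
This is a height. The inequality is the triangle inequality, and equality holds on the first edge of a shortest path from $x$ to $\rho_t$ when $t$ is large.

**Proposition 5.** *Let $\beta$ be a height. If an optimal $\sigma$ has adjacent cliques $K'\cup\{x\}$ and $K'\cup\{y\}$ with $\beta(x)<\beta(y)$, then $\sigma$ is synchronizing.*

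*Proof.* Call a vertex *split* if two of its out-neighbours are not stable. This depends only on its stability class. By Lemma 1, it suffices to show that no vertex is split.

Suppose one is. Then every infinite path visits split vertices infinitely often. Otherwise, the union of the stability classes along a tail of the path would be closed under all edges. It would then equal $V$ and contain no split vertex.

Take a path $x=x_0,x_1,\dots$ along which $\beta$ decreases at every step. Let $y_t$ be the trajectory of $y$ under the same letters. Then $x_t\sim y_t$ and $\beta(x_t)<\beta(y_t)$, so $x_t\neq y_t$.

Let $F$ be a guard for the two cliques. Choose $N$ such that $x_N$ is split and lies outside $F$. Among the split vertices outside $F$ in $\{x_t,y_t:t\le N\}$, choose $v$ of maximal level. Let $t$ be the first time that $v\in\{x_t,y_t\}$, and let $h$ be the other member of this pair. The vertex $h$ is split, so either $h\in F$ or its level is at most that of $v$. In both cases the orbit of $h$ avoids $v$.

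Choose letters $b,b'$ with $vb\not\sim vb'$. Exchange them at $v$ to obtain $\sigma'$, with stability relation $\sim'$. By Lemmas 3 and 2, $x\sim'y$. The trajectories up to time $t$ are unchanged, so
$$v\sim h\quad\text{and}\quad v\sim'h.$$

Define a third action of the letters by $z*c=zc$ for $z\ne v$, and $v*c=hc$. Induction on the length of $w$ gives
$$z*w\ \sim\ z\cdot_\sigma w,\qquad z*w\ \sim'\ z\cdot_{\sigma'}w\tag{2}$$
for all $z$ and $w$. Since the orbit of $h$ avoids $v$, every vertex reaches $C=C(\sigma)$ under powers of $a$ in the action $*$.

Put $z=v\cdot_\sigma b=v\cdot_{\sigma'}b'$ and $z'=hb'$. Then $z\sim'z'$ but $z\not\sim z'$. Choose $w$ such that $z\cdot_\sigma w$ and $z'\cdot_\sigma w$ are not mergeable in $\sigma$.

Let $Cw_1$ be one of the two guarded cliques. For large $n$, the word $w'=wa^nw_1$ sends both $z$ and $z'$ into $Cw_1$ under $*$. By (2), the two images are stable for $\sigma'$. They lie in a clique of $\sigma'$, so they are equal. Now (2) gives $z\cdot_\sigma w'\sim z'\cdot_\sigma w'$, contradicting the choice of $w$. ∎

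### 3.4. A maximal quotient

Fix a height $\beta$ on $G$. A *folding* is a pair of equivalence relations, on vertices and on edges, with the following properties.

1. Equivalent edges have equivalent sources and equivalent targets.
2. If $x,x'$ are equivalent, possibly equal, then each edge leaving $x$ is equivalent to exactly one edge leaving $x'$.
3. Equivalent vertices have the same height.
4. If $x,x'\in F_0$ are equivalent, then their outgoing edges of the same $\chi$-colour are equivalent.
5. Any two equivalent vertices start two edgewise equivalent paths with a common endpoint.

Equality is a folding, and so is the union of a chain of foldings. By Zorn's lemma there is a maximal one. Its quotient graph $H$ is strongly connected and has out-degree $d$, and paths in $H$ lift uniquely from any starting vertex. Both $\chi$ and $\beta$ descend to $H$. A graph with a height is infinite, so Propositions 4 and 5 apply to $H$.

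Take an optimal colouring $\sigma$ of $H$ with adjacent cliques differing in $x,y$. We claim that $\beta(xw)\ne\beta(yw)$ for some $w$. If not, the congruence
$$z\equiv z'\iff z\sim z'\ \text{ and }\ \beta(zw)=\beta(z'w)\text{ for all }w$$
identifies $x$ and $y$. Identify congruent vertices of $H$, together with their equally coloured outgoing edges, and pull these relations back to $G$. Properties 1–4 clearly hold. For property 5, first lift the two paths labelled by a word that merges the images in $H$, and then use property 5 of the old folding. This contradicts maximality and proves the claim.

The images of our two cliques under such a $w$ satisfy the hypothesis of Proposition 5. So $\sigma$ is synchronizing on $H$.

Its lift to $G$ extends $\chi$. The period of $H$ divides that of $G$, so two vertices in the same cyclic class of $G$ have images in the same cyclic class of $H$. Some word therefore sends them to equivalent vertices, and by property 5 a further word merges them. This proves Theorem A. ∎

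## 4. Proof of Theorem B

The main idea is to steer one trajectory along a geodesic ray. It reaches each vertex of the ray before any other trajectory has used the random shift there. The letters that steer it are therefore Haar distributed, and the other trajectories remain ordinary positive recurrent chains.

Let $\pi$ be the stationary distribution. For fixed $\sigma$, write $x\approx y$ if the trajectories from $x$ and $y$ coalesce with probability one under i.i.d. Haar letters. As in [5], call $x,y$ *insulated* if they coalesce with probability zero, and call a set insulated if its elements are pairwise insulated. Both properties are measurable in $\sigma$, and $\approx$ is an equivalence relation.

The coalescence probability is harmonic for the two-point motion. Hence almost every letter preserves both $\approx$ and insulation, for all pairs simultaneously. Call such letters *regular* for $\sigma$.

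### 4.1. Three lemmas

**Lemma 6.** *For each $\sigma$, insulated sets have bounded size. If two insulated sets of maximum size differ only by replacing $x$ with $y$, then $x\approx y$.*

*Proof.* Trajectories from an insulated set never meet, and each spends a fraction $\pi(o)$ of its time at a fixed state $o$. So the set has at most $1/\pi(o)$ elements.

Take a finite $B$ with $\pi(B)>1/2$. By the ergodic theorem, any two trajectories are simultaneously in $B$ infinitely often. On the non-insulated pairs in $B$, the coalescence probability has a positive lower bound. By Lévy's zero-one law, the trajectories almost surely either coalesce or become insulated.

If the trajectories of $x,y$ became insulated with positive probability, the union of the two given sets would be mapped to a larger insulated set. Hence they coalesce almost surely. ∎

The next lemma is the probabilistic counterpart of Proposition 5.

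**Lemma 7.** *Let $\sigma,\sigma'$ differ only at $v$, with relations $\approx,\approx'$. Suppose that $v\approx h$ and $v\approx'h$ for some $h\ne v$. If the two relations agree on a set $B$ with $\pi(V\setminus B)<\pi(h)/2$, then they agree on $V$.*

*Proof.* Define $z*c=z\cdot_\sigma c$ for $z\ne v$, and $v*c=h\cdot_\sigma c$. Let $w_n$ consist of the first $n$ letters of an i.i.d. Haar sequence. By induction, almost surely
$$z*w_n\ \approx\ z\cdot_\sigma w_n,\qquad z*w_n\ \approx'\ z\cdot_{\sigma'}w_n\tag{3}$$
for all $z$ and $n$.

The chain $z*w_n$ has transition matrix $P$, except that row $v$ is replaced by row $h$. It hits $\{h,v\}$ almost surely. Its subsequent excursions are i.i.d., each distributed as the $P$-chain started from $h$ and stopped on its next visit to $\{h,v\}$. Each excursion has length at least one. So the limiting fraction of time spent outside $B$ is at most
$$\mathbb E_h\,\#\{1\le n\le\tau_h:X_n\notin B\}=\frac{\pi(V\setminus B)}{\pi(h)}<\frac12 .$$
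Thus any two $*$-trajectories are almost surely in $B$ simultaneously at some time.

Let $z\approx'z'$. By (3), their $*$-trajectories are always $\approx'$-equivalent. When both lie in $B$ they are also $\approx$-equivalent. By (3) again, the $\sigma$-trajectories of $z,z'$ almost surely reach a $\approx$-equivalent pair. The Markov property gives $z\approx z'$. The converse is symmetric. ∎

From now on $\sigma$ has law $\mu^V$. Let $K$ be finite, and let $(v_t)_{t\ge0}$ be a path with $\operatorname{dist}(K,v_t)=t$. Independently of $\sigma$ and of each other, sample $e_t$ from $\mu$ conditioned on $f(v_t,e_t)=v_{t+1}$. Set
$$c_t=\sigma_{v_t}^{-1}e_t,\qquad Y^y_t=y\cdot_\sigma c_0c_1\cdots c_{t-1}\quad(y\in K),$$
where the letters are applied successively. Then $Y_t^{v_0}=v_t$.

Let $\mathcal G_t$ be generated by $e_0,\dots,e_{t-1}$ and by all $\sigma_x$ with $x\notin\{v_t,v_{t+1},\dots\}$.

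**Lemma 8.** *Almost surely every $c_t$ is regular for $\sigma$. Each $Y^y_t$ is $\mathcal G_t$-measurable, and on $\{Y^y_t\ne v_t\}$,*
$$\mathbb P(Y^y_{t+1}=z\mid\mathcal G_t)=P(Y^y_t,z).$$

*Proof.* Given $\sigma$, the law of $c_t$ is absolutely continuous with respect to $\mu$. This gives regularity.

Since $\operatorname{dist}(K,Y^y_t)\le t$, the state $Y_t^y$ is not among $v_{t+1},v_{t+2},\dots$. Measurability follows by induction. On $\{Y_t^y\neq v_t\}$, the shift $\sigma_{Y_t^y}$ is determined by $\mathcal G_t$. Finally, $\sigma_{v_t}$ is Haar distributed and independent of $(\mathcal G_t,e_t)$. So $c_t$ is Haar distributed and independent of $\mathcal G_t$. ∎

### 4.2. Two vertices of the ray are equivalent

Fix a geodesic ray $\rho$. We show that
$$\text{almost surely, }\rho_i\approx\rho_j\text{ for some }i<j.\tag{4}$$

By countability, it suffices to prove this on the event $E_K$ that a given finite set $K$ is an insulated set of maximum size. Join $K$ by a shortest path to a sufficiently distant vertex of $\rho$, and continue along $\rho$. By (1), the resulting path satisfies $\operatorname{dist}(K,v_t)=t$. Apply Lemma 8 to it.

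On $E_K$, the set $\{Y_t^y:y\in K\}$ is almost surely an insulated set of maximum size for every $t$. In particular, no trajectory with $y\neq v_0$ meets the steered one. So for $y\ne v_0$ and finite $B$,
$$\mathbb P(E_K,\ Y^y_t\notin B)\le P^t(y,V\setminus B)\le\frac{\pi(V\setminus B)}{\pi(y)}.$$

Write $K'_t=\{Y^y_t:y\in K\setminus\{v_0\}\}$. By Fatou's lemma,
$$\mathbb P(E_K,\ K'_t\not\subseteq B\text{ for all large }t)\le\pi(V\setminus B)\sum_{y\in K}\frac1{\pi(y)}.$$
Letting $B$ increase to $V$, we see that almost surely on $E_K$ the set $K'_t$ takes some value infinitely often. If $K'_s=K'_t$, then $v_s\approx v_t$ by Lemma 6. Taking $s<t$ large proves (4).

### 4.3. All successors of a state are equivalent

Suppose that, with positive probability, some state has two inequivalent out-neighbours. By (4) and countability, we can fix $i<j$, a state $h$, and out-neighbours $y,y'$ of $h$ such that
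$$E=\{\sigma:\rho_i\approx\rho_j,\ y\not\approx y'\}$$
has positive measure.

Fix a finite $B$ with $\pi(V\setminus B)<\pi(h)/2$. Replace $E$ by a subset of measure $\alpha>0$ on which the restriction of $\approx$ to $B$ is one fixed relation.

Apply Lemma 8 with $K=\{\rho_i,\rho_j\}$ and $v_t=\rho_{j+t}$. The trajectory $Y_t$ from $\rho_i$ never equals $v_t$, because $\operatorname{dist}(\rho_i,v_t)>t$. So $(Y_t)$ is a $P$-chain with respect to $(\mathcal G_t)$.

Let $0<\varepsilon<\alpha/2$. Choose an event $E'$ depending on finitely many coordinates of $\sigma$, with $\mathbb P(E\triangle E')<\varepsilon$. Choose $s$ so that these coordinates include none of $v_s,v_{s+1},\dots$. By the ergodic theorem, the Cesàro means of $\mathbb P(E',Y_t=h)$ tend to $\mathbb P(E')\pi(h)$. Hence for some $t\ge s$,
$$\mathbb P(E',\ Y_t=h)\ge\alpha\pi(h)/4 .$$
Put $v=v_t$. Note that $h\notin\{v_t,v_{t+1},\dots\}$, since $Y_t=h$ has positive probability.

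Obtain $\sigma'$ by resampling $\sigma_v$ independently. Let $e$ be a further independent Haar element, and put
$$c=\sigma_v^{-1}e,\qquad c'=(\sigma'_v)^{-1}e.$$
The letters $c,c'$ are independent and Haar distributed, and the pair is independent of $\mathcal G_t$. Moreover, $\sigma'$ has law $\mu^V$, and $\sigma\in E'$ if and only if $\sigma'\in E'$. Therefore the event
$$\sigma\in E,\quad\sigma'\in E,\quad Y_t=h,\quad h\cdot_\sigma c=y,\quad h\cdot_{\sigma'}c'=y'\tag{5}$$
has probability at least
$$\tfrac14\,\alpha\,\pi(h)P(h,y)P(h,y')-2\varepsilon.$$
This is positive for small $\varepsilon$.

The letters $c_0,\dots,c_{t-1}$ and both trajectories up to time $t$ are the same for $\sigma$ and $\sigma'$. Almost surely these letters are regular for both. Also, $c$ is Haar distributed given $\sigma$, and $c'$ is Haar distributed given $\sigma'$. So they are almost surely regular for $\sigma$ and $\sigma'$ respectively.

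Take an outcome in (5) with these regularity properties. Since $\rho_i,\rho_j$ are equivalent for both $\sigma$ and $\sigma'$, we have $v\approx h$ and $v\approx'h$. By Lemma 7 the two relations coincide. But the state
$$z=f(v,e)=v\cdot_\sigma c=v\cdot_{\sigma'}c'$$
satisfies $z\approx y$ and $z\approx'y'$. Hence $y\approx y'$, contradicting $\sigma\in E$.

So almost surely all out-neighbours of each state are equivalent. Since regular letters preserve $\approx$, Lemma 1 applies, and states in the same cyclic class coalesce almost surely. The maximum size of an insulated set is therefore $p$. By [5], this is the size of the attractor. ∎

### 4.4. Proof of the Corollary

Fix a colouring $\delta:V\times\{1,\dots,d\}\to V$ and a transitive subgroup $\Gamma\le S_d$. Put $f(x,g)=\delta(x,g(1))$. Then
$$x\cdot_\sigma c=\delta(x,\sigma_x(c(1))),$$
and $c(1)$ is a uniform letter. Theorem B, with $\Gamma$ symmetric or cyclic, gives part 1.

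For part 2, fix a finite $B$ with $\pi(B)>1/2$. In any colouring, any two vertices can be mapped simultaneously into $B$, by the ergodic theorem. So a colouring is synchronizing exactly when all pairs in $B$ from the same cyclic class are mergeable. When this holds, the colours at finitely many vertices witness it.

By Theorem A, some synchronizing colouring agrees with the given one on the prescribed finite set. Copy its colours at those finitely many witnessing vertices. ∎

## 5. Proof of Theorem C

Let $n_k=3^k+2$ for $k\ge1$. Then $n_k\ge2n_{k-1}$ for $k\ge2$, $\gcd(n_1,n_2)=1$, and $\sum_k2^{-n_k/2}<1$.

Call two binary words comparable if one is a prefix of the other. Define $w_k$ recursively: take the first word, in order of length and then lexicographically, that is incomparable with $w_1,\dots,w_{k-1}$, and pad it with zeros to length $n_k$. For $k\ge2$ such a word exists with length at most $n_{k-1}$, since $\sum_i2^{-n_i}<1$. The $w_k$ are pairwise incomparable, and every binary word is comparable with one of them.

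The vertices of $G$ are the proper prefixes of the $w_k$, and $o$ is the empty word. Each vertex $u$ has edges to $u0$ and $u1$, where any $w_k$ is replaced by $o$. Thus each $w_k$ describes a cycle through $o$. The graph is strongly connected and aperiodic, and only $o$ has more than one incoming edge. The probability of returning to $o$ is $\sum_k2^{-n_k}<1$, so the walk is transient.

For $k\ge2$, call the last $n_k-n_{k-1}$ edges of the cycle $w_k$ its *tail*. Let $H_k$ be the union of the first $k$ cycles with these tail edges removed. In a uniformly random colouring, the colours on the tail are independent fair bits, independent of the colours on $H_k$.

Put $r_k=\lfloor n_k/6\rfloor$, which is at most a third of the length of the tail. Let $A_k$ be the event that some tail segment of length $r_k$ has the same colour word as a different tail segment or as a path in $H_k$.

By induction on $j$, there are at most $2^{j/2}$ sequences of cycles of total length $j$. A path in $H_k$ consists of a piece of a cycle, a sequence of complete cycles, and another piece. So $H_k$ has at most $n_k^6\,2^{r_k/2}$ paths of length $r_k$. Two different tail segments, even overlapping ones, agree with probability $2^{-r_k}$. Hence
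$$\mathbb P(A_k)\le n_k^2\,2^{-r_k}+n_k^7\,2^{-r_k/2}.$$
By Borel–Cantelli, almost surely there is $j\ge2$ such that no $A_k$ with $k\ge j$ occurs.

Let $x$ be the prefix of $w_j$ of length $n_{j-1}$. Suppose $o$ and $x$ are mergeable, and take a shortest merging word. The two paths end at $o$ and occupy different vertices at all earlier times. Let $k$ be the largest index of a cycle that either path completes. The choice of $x$ gives $k\ge j$, and one path traverses the whole tail of $w_k$.

During this traversal the other path stays in the first $k$ cycles. It cannot also traverse the whole tail, since the paths would then coincide. So it consists of a tail segment, a path in $H_k$, and another tail segment, any of which may be empty. One of the three has length at least $r_k$. Thus $A_k$ occurs, a contradiction. ∎

## 6. Proof of Theorem D

We use the following facts from [5, Section 3]. The attractor $A_t$ at time $t$ is a stationary random set, measurable with respect to the noise before time $t$. It has a constant size $\kappa$, equal to the maximum size of an insulated set, and $\mathbb P(y\in A_t)=\kappa\pi(y)$. The dynamics map $A_t$ onto $A_{t+1}$, and every trajectory almost surely enters the attractor. Thus the attractor consists of $\kappa$ disjoint trajectories, which we call *strands*.

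Sufficiency is proved in [5, Section 4]. For necessity, assume that $T=T(x)$ has finite mean. Let $\xi^s$ be the strand joined by the trajectory started from $x$ at time $s$, and put
$$R_s=\min\{n\ge0:\xi^s_{s+n}=x\}.$$
All $R_s$ have the same law.

**Step 1: $R_0$ has finite mean.** Let $0=S_0<S_1<\cdots$ be the visits to $x$ of the trajectory started from $x$ at time $0$. At its first visit at or after time $T$, it lies on $\xi^0$. Hence
$$R_0\le\sum_{j\ge0}(S_{j+1}-S_j)\,\mathbf 1\{S_j<T\}.$$
The time $T$ is a stopping time for the filtration of all past noise. The strong Markov property and $S_j\ge j$ give
$$\mathbb E R_0\le\mathbb E_x\tau_x\cdot\mathbb E\,T<\infty.$$

**Step 2: every strand is joined from $x$ frequently.** Fix an insulated set $K$ of size $\kappa$. Choose $m$ such that, with probability $q>0$, each trajectory from $K$ visits $x$ during $[0,m)$.

Call the block $[jm,(j+1)m)$ *good* if each trajectory started from $K$ at time $jm$ visits $x$ within the block. Blocks are good independently with probability $q$. So the number $N_n$ of good blocks among the first $n$ satisfies $\mathbb P(N_n<qn/2)\le e^{-\gamma n}$ for some $\gamma>0$.

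The trajectories from $K$ join all $\kappa$ strands, because they never meet. Hence every strand equals $\xi^s$ for some $s$ in each good block.

**Step 3: comparison of tails.** Let $D_n$ be the event that some strand avoids $x$ throughout $[0,2nm)$. The expected number of such strands is $\kappa\,\mathbb P_\pi(\tau_x>2nm)$, so
$$\mathbb P(D_n)\ge\mathbb P_\pi(\tau_x>2nm).$$
On $D_n$, each good block among the first $n$ contains a time $s$ with $R_s>nm$. Counting these times gives
$$nm\,\mathbb P(R_0>nm)\ \ge\ \mathbb E[N_n\mathbf 1_{D_n}]\ \ge\ \frac{qn}{2}\Big(\mathbb P_\pi(\tau_x>2nm)-e^{-\gamma n}\Big).$$
Divide by $n$ and sum over $n$. By Step 1, $\mathbb E_\pi\tau_x<\infty$. The standard identity
$$\mathbb E_\pi\tau_x=\tfrac12\,\pi(x)\,\mathbb E_x[\tau_x(\tau_x+1)]$$
now gives $\mathbb E_x\tau_x^2<\infty$. ∎
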